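# Long-range collisions and Maxwell's boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence of renormalized solutions with defect measure for the Boltzmann equation without angular cutoff and for the Landau equation, the Coulomb case included, in a bounded $C^2$ domain with Maxwell reflection. The initial datum only needs finite mass, energy and entropy. The accommodation coefficient is any measurable function with values in $[0,1]$, and the wall temperature is any measurable function between two positive constants. Every renormalized solution has a trace, determined by mean values over boundary layers. For the solutions constructed here this trace satisfies the reflection law as an equality. The main tool is an estimate by the entropy dissipation, which shows that defect measures concentrating at the wall cannot change the trace.

**Contents**

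1. Introduction
2. Preliminaries about collisions
3. Traces of renormalized solutions
4. Existence theorem

## 1 Introduction

The kinetic description of gases and plasmas is due to Boltzmann (1872) and Landau (1936). The density $f(t,x,v)\ge0$ of the particles in a vessel $\Omega\subset\mathbb R^3$ solves

$$Tf:=\partial_tf+v\cdot\nabla_xf=Q(f),\tag{1.1}$$

where $Q$ is the collision operator. The classical model of the wall was proposed by Maxwell in 1879. With the outer unit normal $\nu$ it reads

$$f(t,x,v)=(1-\alpha)f(t,x,\bar v)+M_{\Theta}(v)\,J(\alpha f)(t,x)\qquad\text{for }x\in\partial\Omega,\ v\cdot\nu<0,\tag{1.2}$$

where

$$\bar v=v-2(v\cdot\nu)\nu,\qquad M_\Theta(v)=\frac{e^{-|v|^2/2\Theta}}{2\pi\Theta^2},\qquad Jg=\int_{v\cdot\nu>0}g\,v\cdot\nu\,dv .$$

Thus a fraction $\alpha(x)$ of the particles is re-emitted at the wall temperature $\Theta(x)$, and the rest is reflected specularly. The basic question is whether (1.1), (1.2) has a global solution for each initial datum $f_0\ge0$ with

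$$\int_{\Omega\times\mathbb R^3}f_0\,(1+|v|^2+|\log f_0|)\,dx\,dv<\infty.\tag{1.3}$$

Under Grad's angular cutoff, DiPerna–Lions [12] constructed renormalized solutions in the whole space. Hamdache [15] and Arkeryd–Maslova [5] treated bounded domains. For a non-absorbing wall with a diffuse part, however, (1.2) was obtained only as an inequality. Equality was proved by Mischler [18], for constant $\alpha$ and $\Theta$.

The cutoff excludes all forces of infinite range. For such forces, Villani [21] and Alexandre–Villani [2], [3] constructed renormalized solutions with defect measure in the absence of a boundary. (The recent preprint of Luo–Nie [17] addresses the removal of the defect for hard potentials in the whole space.) Jiang–Zhang [16] describe the extension to domains with boundary as a natural open question. They treat the non-cutoff Boltzmann equation with prescribed incoming data, where the boundary values enter through a Green inequality and a mass balance. They also announce work on Maxwell reflection and on the Landau equation, which to our knowledge has not appeared. For reflecting walls, global solutions are known near equilibrium (cf. Guo–Hwang–Jang–Ouyang [14], Deng [11], Carrapatoso–Mischler [8]), and there are conditional estimates for large solutions (cf. Ouyang–Silvestre [19]).

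With cutoff, $T\beta(f)$ is integrable for suitable bounded functions $\beta$, and boundary values can be followed along characteristics. Without cutoff, $Q$ is a diffusion in $v$ whose coefficients are merely integrable in $(t,x)$, and this is no longer possible. The heat equation $\partial_yu=\partial_w^2u$ shows what can happen. Here $y>0$ stands for the distance to the wall and $w\in\mathbb R/\mathbb Z$ for a velocity. First let

$$u_n(0,w)=1+\cos(2\pi nw).$$

Then $u_n\to1$, but for strictly concave $\beta$ the weak limit of $\beta(u_n(0,\cdot))$ is smaller than $\beta(1)$. A defect has concentrated at the wall. Now let $u_n(0,w)=n$ on the intervals $[\frac jn,\frac jn+\frac1{n^2})$ and $u_n(0,w)=0$ elsewhere. Again $u_n\to1$, although the boundary values tend to zero in measure. This time the defect has turned a concentration into a regular flux that no bounded renormalization sees at the wall. The second phenomenon would destroy (1.2), and no a priori bound is known that prevents concentrations in the boundary values.

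The two examples differ in their entropy dissipation, which is bounded in the first and equals $\log n$ in the second. We show that bounded entropy dissipation excludes the second phenomenon for the nonlinear collision operators. More precisely, if $r|\ddot\beta(r)|$ is small enough in terms of $\kappa$, then

$$\Big|\int Q(f)\,\dot\beta(f)\,\psi\,dv\Big|\le4\kappa D(f)+C\int f\langle v\rangle^p\,dv\tag{1.4}$$

with the entropy dissipation $D$ and some $p<2$ (cf. Proposition 3.3). The constant $C$ is large. But the last term is linear in $f$, so it disappears in a thin boundary layer.

In this way we obtain a global solution of (1.1), (1.2) for all data (1.3), for all inverse power potentials and for the Landau–Coulomb equation (cf. Theorem 4.1). Specular, diffuse and non-isothermal walls are included. The trace in (1.2) is uniquely determined by $f$. It is a weak trace, and we do not claim that the interior defect measure vanishes.

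Section 2 collects the facts about collision operators and their approximation by bounded kernels. In Section 3 we construct the trace and prove (1.4). Section 4 contains the existence theorem and its proof.

*Notation.* The set $\Omega$ is open and bounded with $C^2$ boundary, and $d$ is the distance to $\partial\Omega$. We extend $\nu$ to a $C^1$ field on $\overline\Omega$ with $\nu=-\nabla d$ near $\partial\Omega$. The functions $\alpha:\partial\Omega\to[0,1]$ and $\Theta:\partial\Omega\to[\Theta_0,\Theta_1]\subset(0,\infty)$ are measurable, and $M=M_{\Theta_1}$. Notice that $JM_\Theta=1$. We set

$$\mathcal O=\Omega\times\mathbb R^3,\qquad\Sigma_\tau=(0,\tau)\times\partial\Omega,\qquad\Gamma_\tau=\Sigma_\tau\times\mathbb R^3,\qquad\Gamma^\pm_\tau=\Gamma_\tau\cap\{\pm v\cdot\nu>0\},$$

and omit the index if $\tau=\infty$. Integrals are taken with respect to Lebesgue or surface measure. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $r\wedge K=\min(r,K)$. Dots denote derivatives of functions of one variable.

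## 2 Preliminaries about collisions

### 2.1 Renormalized collision operators

For $v,v_*\in\mathbb R^3$ and $\sigma\in S^2$ let

$$z=v-v_*,\qquad v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=v+v_*-v',\qquad P=|z|^2I-z\otimes z.$$

Let $\theta$ be the angle between $z$ and $\sigma$, and $\vartheta=\theta/2$. We use the usual abbreviations $f'$, $f_*$, $f'_*$ and put $F=ff_*$, $F'=f'f'_*$. We consider two cases.

**(B)** The *Boltzmann case*, where

$$Q(f)=\iint B\,(F'-F)\,d\sigma\,dv_*,\qquad D(f)=\frac14\iiint B\,(F'-F)\log\frac{F'}F\,d\sigma\,dv_*\,dv .$$

Here $B=|z|^\gamma b(\theta)$ is symmetrized so that $b=0$ for $\theta>\pi/2$, and

$$0\le b\le C\theta^{-2-2s},\qquad\int b\,d\sigma=\infty,\qquad0<s<1,\qquad-3\le\gamma<2-2s.$$

The potential $r^{-1/s}$ corresponds to $\gamma=1-4s$.

**(L)** The *Landau case*, where $-3\le\gamma<0$, $s:=1$, and

$$Q(f)=\operatorname{div}_v\int|z|^\gamma P(\nabla_v-\nabla_{v_*})F\,dv_*,\qquad D(f)=2\iint|z|^\gamma\big|z\times(\nabla_v-\nabla_{v_*})\sqrt F\big|^2.$$

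The derivative in $D$ is taken in distributions on $\{z\ne0\}$, and $D=\infty$ if it is not a function. The Coulomb case is $\gamma=-3$.

In both cases we set

$$p=\max(\gamma+2s,0)<2,\qquad W(f)=\int f\langle v\rangle^p\,dv.$$

Let $\mathcal B$ be the set of bounded, nondecreasing, concave $\beta\in C^2([0,\infty))$ with $\beta(0)=0$. For $\beta\in\mathcal B$ we have $0\le r\dot\beta(r)\le\beta(r)$, and we define

$$G(r,r')=\beta(r')+\dot\beta(r')(r-r')-\beta(r)=\int_r^{r'}(y-r)|\ddot\beta(y)|\,dy\ge0,\qquad\zeta(r)=\int_0^r|\ddot\beta|^{1/2}.$$

As in [2], [21], the expression $\int Q(f)\dot\beta(f)\psi\,dv$ with $\psi\in C_c^\infty(\mathbb R^3)$ is understood as $R_1+R_2+R_3$, where

$$R_1(f,\psi)=\int\big(f\dot\beta(f)-\beta(f)\big)(S*f)\,\psi\,dv,\qquad R_2(f,\psi)=\iint f_*\,\beta(f)\,\mathcal L\psi\,dv_*\,dv$$

and $S=\lambda\operatorname{div}(|z|^\gamma z)$ is a nonnegative measure. In case (B),

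$$\lambda=\int b\int_1^{1/\cos\vartheta}r^{2+\gamma}dr\,d\sigma,\qquad\mathcal L\psi=\int B(\psi'-\psi)\,d\sigma,\qquad R_3(f,\psi)=\iiint Bf_*\,G(f,f')\,\psi',$$

where in $\mathcal L\psi$ one integrates first at fixed $\theta$. In case (L),

$$\lambda=2,\qquad\mathcal L\psi=|z|^\gamma(P:\nabla^2\psi-4z\cdot\nabla\psi),\qquad R_3(f,\psi)=\iint f_*|z|^\gamma\,|z\times\nabla\zeta(f)|^2\,\psi .$$

For $\psi\ge0$ the last integral is taken to be $\infty$ unless $\zeta(f)\in H^1_{\rm loc}(\{\psi>0\})$.

### 2.2 Approximation by bounded kernels

We approximate both cases by Boltzmann operators $Q_n$ with the bounded kernels

$$B_n=\Phi_n(|z|)\,b_n(\theta),\qquad\Phi_n(r)=r^\gamma\wedge n.$$

In case (B) we take $b_n=b\wedge n$. In case (L), $b_n$ is the multiple of $1_{\{\theta\le1/n\}}$ with $\int b_n\sin^2\vartheta\,d\sigma=4$. The functions $Z_n(r)=\int b_n\,(r^2\theta^2\wedge1)\,d\sigma$ then satisfy

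$$Z_n(r)\le Cr^{2s}\quad(r\ge1),\qquad\lim_{r\to\infty}\liminf_{n\to\infty}Z_n(r)=\infty.\tag{2.1}$$

Write $\sigma=\frac z{|z|}\cos\theta+e\sin\theta$ with a unit vector $e\perp z$. Then

$$v'=v-z\sin^2\vartheta+|z|\,e\sin\vartheta\cos\vartheta,\qquad\text{and we put}\qquad\tilde v=v+|z|\,e\tan\vartheta.\tag{2.2}$$

For fixed $v_*$ and $\theta$ one has

$$\iint h(v,v')\,de\,dv=\cos^{-3}\vartheta\iint h(\tilde v,v)\,de\,dv.\tag{2.3}$$

Indeed, in polar coordinates about $v_*$ the directions of $v$ and $v'$ enclose the angle $\vartheta$ and are symmetrically distributed, while the radii differ by the factor $\cos\vartheta$.

Let $D_n$, $\mathcal L_n$, $R_i^n$ be defined as in case (B) with $B_n$ in place of $B$, and with

$$S_n(z)=\int b_n\Big(\frac{\Phi_n(|z|/\cos\vartheta)}{\cos^3\vartheta}-\Phi_n(|z|)\Big)d\sigma$$

in place of $S$. The exchange of $(v,v_*)$ and $(v',v_*')$ preserves $B_n\,d\sigma\,dv_*\,dv$. With $k=f\dot\beta(f)-\beta(f)$ and (2.3) this gives

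$$\int Q_n(f)\dot\beta(f)\psi=\iiint B_nf_*\big(k'\psi'-k\psi+\beta(f)(\psi'-\psi)+G(f,f')\psi'\big)=\sum_{i=1}^3R_i^n(f,\psi).\tag{2.4}$$

The next two statements are versions of results of Alexandre–Villani [2], [3]. We prove them since we need them pointwise in $(t,x)$.

**Lemma 2.1.** *For $\psi\in C_c^\infty(\mathbb R^3)$ we have*

$$\int\big(S_n(z)|\psi|+|\mathcal L_n\psi|\big)dv+\iint B_n(\psi'-\psi)^2\,d\sigma\,dv\le C\langle v_*\rangle^p,\tag{2.5}$$

*where $C$ is independent of $n$ and depends on $\psi$ only through bounds for its $C^2$ norm and its support. Consequently*

$$|R_1^n(f,\psi)|+|R_2^n(f,\psi)|\le C\,W(f)\sup\beta.\tag{2.6}$$

**Proposition 2.2.** *Let $0\le f_n\to f$ a.e. and in $L^1(\langle v\rangle^pdv)$, let $\beta\in\mathcal B$, and let $0\le\psi\in C_c^\infty(\mathbb R^3)$. Then $R_i^n(f_n,\psi)\to R_i(f,\psi)$ for $i=1,2$, and*

$$R_3(f,\psi)\le\liminf R_3^n(f_n,\psi),\qquad D(f)\le\liminf D_n(f_n).$$

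In particular, (2.6) also holds for $R_1$ and $R_2$. We further use two known results.

*Velocity averaging* (DiPerna–Lions–Meyer [13]). Let $U\subset\mathbb R^4$ be open and bounded, and let $u_n$ be bounded in $L^\infty(U\times\mathbb R^3)$. Suppose that $\psi\,Tu_n$ is bounded in $L^1(U,H^{-4}(\mathbb R^3))$ for each $\psi\in C_c^\infty(\mathbb R^3)$. Then the averages $\int u_n\psi\,dv$ are relatively compact in $L^1(U)$. This follows by localization from the $L^q$ theorem with half a derivative in $(t,x)$ on the right-hand side, since $L^1(\mathbb R^4)\subset H^{-1/2,q}(\mathbb R^4)$ for $q>1$ close to $1$.

*Coercivity* (Alexandre–Desvillettes–Villani–Wennberg [1]). For $0\le w\in L^1(\mathbb R^3)$ and real $u\in L^2(\mathbb R^3)$,

$$\iiint b_n\,w_*(u'-u)^2\ge c\iint b_n\,|\hat u(\xi)|^2\big(\hat w(0)-|\hat w(\xi^-)|\big)\,d\sigma\,d\xi.\tag{2.7}$$

Here $c>0$ is absolute and $\xi^-=\frac12(\xi-|\xi|\sigma)$. On the right, $b_n$ is evaluated at the angle between $\xi$ and $\sigma$.

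*Proof of Lemma 2.1.* The function $r^3\Phi_n(r)$ is nondecreasing and $\int b_n\theta^2d\sigma\le C$. Hence $0\le S_n\le C|z|^\gamma$, and

$$\int_{|z|<r}S_n\,dz=\int b_n\int_{r<|z|<r/\cos\vartheta}\Phi_n\,dz\,d\sigma\le Cr^{3+\gamma}.\tag{2.8}$$

This bounds the first term in (2.5).

Let $\psi$ vanish for $|v|\ge\varrho$, where $\varrho\geq1$, and put $m=\langle v_*\rangle$. If $\psi\neq0$ or $\psi'\ne0$, then $|z|\le Cm$. By (2.2) and Taylor's formula, the mean value of $\psi'-\psi$ over $e$ is $O((|z|+|z|^2)\theta^2)$, and $(\psi'-\psi)^2\le C|z|^2\theta^2$. Since $|z|^{\gamma+1}$ is locally integrable, this settles the case $|v_*|\le2\varrho$.

If $|v_*|>2\varrho$, then $|z|$ is comparable to $m$ wherever $\psi\ne0$ or $\psi'\neq0$. For $\theta\le1/m$ only $v$ in a fixed ball contribute, and we use Taylor's formula. For $\theta>1/m$ we use $\iint(|\psi|+|\psi'|)\,de\,dv\le C$, which follows from (2.3). The total is at most $Cm^\gamma Z_n(m)\le Cm^p$. ∎

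*Proof of Proposition 2.2.* (a) The integral in (2.8) tends to $4\pi\lambda r^{3+\gamma}$. Thus the radial measures $S_n$ converge vaguely to $S$. By (2.5) and approximation of $f$ by functions in $C_c$, we get $S_n*f_n\to S*f$ in $L^1_{\rm loc}$. This gives the claim for $R_1$.

For fixed $v_*$, formula (2.2) and dominated convergence give $\mathcal L_n\psi\to\mathcal L\psi$ in $L^1(dv)$. Together with (2.5) this gives the claim for $R_2$. In case (B) the two inequalities follow from Fatou's lemma. From now on we consider case (L).

(b) For $\varepsilon>0$ define the bounded function $\zeta_\varepsilon$ by $\zeta_\varepsilon(0)=0$ and $\dot\zeta_\varepsilon=(\dot\zeta-\varepsilon)^+1_{[0,1/\varepsilon]}$. Choose $\eta\in(0,1)$ such that $\dot\zeta$ oscillates by at most $\varepsilon/2$ on subintervals of $[0,1+1/\varepsilon]$ of length $\eta$. Suppose that $\Delta=\zeta_\varepsilon(r')-\zeta_\varepsilon(r)\ne0$.

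If $|r-r'|\le\eta$, then $\sup\dot\zeta_\varepsilon\le\inf\dot\zeta$ between $r$ and $r'$, so that $G(r,r')\ge\Delta^2/2$. Otherwise $\dot\zeta\ge\varepsilon/2$ on an interval of length $\eta$ between $r$ and $r'$, so that $G(r,r')\ge\varepsilon^2\eta^2/8$. Hence there is $c_\varepsilon>0$ with

$$G(r,r')\ge y\big(\zeta_\varepsilon(r')-\zeta_\varepsilon(r)\big)-\tfrac12y^2\qquad\text{for all }r,r'\ge0,\ |y|\le c_\varepsilon.\tag{2.9}$$

(c) Fix $v_*$ and set

$$\Lambda(v_*)=\liminf\iint B_nG(f_n,f_n')\psi'\,d\sigma\,dv,\qquad w=|z|^\gamma\psi.$$

Let $\xi$ be a smooth vector field with compact support in $\{\psi>0\}\setminus\{v_*\}$. On this support $\Phi_n\psi'\ge(1-o(1))w$ for $\theta\le1/n$. We apply (2.9) there with $y=\xi(v)\cdot(v'-v)$. With $X=w\xi$ and $u_n=\zeta_\varepsilon(f_n)$, formula (2.3) gives

$$\iint b_nw\,y\,(u_n'-u_n)=\int u_n\int b_n\Big(\frac{X(\tilde v)\cdot(v-\tilde v)}{\cos^3\vartheta}-X(v)\cdot(v'-v)\Big)d\sigma\,dv.$$

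By (2.2) the inner integral tends uniformly to $-2P:\nabla X+4z\cdot X=-2\operatorname{div}(PX)$, and $\int b_ny^2d\sigma\to2P\xi\cdot\xi$. Letting $n\to\infty$ and then $\varepsilon\to0$, we find

$$-2\int\zeta(f)\operatorname{div}(wP\xi)-\int wP\xi\cdot\xi\le\Lambda(v_*).$$

If $\Lambda(v_*)<\infty$, the Riesz representation theorem shows that $z\times\nabla\zeta(f)$ is a function on $\{\psi>0\}\setminus\{v_*\}$ with $\int w|z\times\nabla\zeta(f)|^2\le\Lambda(v_*)$.

By Fatou's lemma $\int f_*\Lambda\,dv_*\le\liminf R_3^n(f_n,\psi)$. We may assume that this is finite and that $f\neq0$. Then $\Lambda<\infty$ on a set of positive measure. For each $v$ this set contains two points $v_*$ with linearly independent $v-v_*$. Hence $\zeta(f)\in H^1_{\rm loc}(\{\psi>0\})$, and the claim for $R_3$ follows.

(d) Regard $u_n=\sqrt{f_nf_{n*}}$ as a function of $V=\frac12(v+v_*)$ and $z$. Then $u_n\to\sqrt F$ in $L^2$, and a collision replaces $z$ by $z'=z+2(v'-v)$. For a smooth field $\xi(V,z)$ with compact support in $\{z\neq0\}$ and $y=\xi\cdot(z'-z)$, the collision symmetry gives

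$$D_n(f_n)\ge\iiint B_n(u_n'-u_n)^2\ge\iiint B_n\big(-2u_n(\xi+\xi')\cdot(z'-z)-y^2\big).$$

By (2.2) the right-hand side tends to

$$-16\iint\sqrt F\operatorname{div}_z(|z|^\gamma P\xi)-8\iint|z|^\gamma P\xi\cdot\xi.$$

Since $2\nabla_z=\nabla_v-\nabla_{v_*}$, the supremum over $\xi$ is $D(f)$. ∎

## 3 Traces of renormalized solutions

We first state the results of this section. The proofs are collected in Section 3.4.

### 3.1 Definition of the trace

We use the notion of solution from [2], [21], with bounded renormalizations.

**Definition 3.1.** A weakly continuous $f:[0,\infty)\to L^1(\mathcal O)$ with $f\ge0$ and constant total mass is a *renormalized solution with defect measure* if $\int_{\mathcal O}f(\langle v\rangle^2+|\log f|)$ is locally bounded in $t$ and

$$-\int\beta(f)\,T\varphi\ \ge\ \int_0^\infty\!\!\int_\Omega\sum_{i=1}^3R_i(f,\varphi)\,dx\,dt\tag{3.1}$$

for all $\beta\in\mathcal B$ and all nonnegative $\varphi\in C_c^\infty((0,\infty)\times\mathcal O)$.

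The difference of the two sides of (3.1) is a nonnegative Radon measure $\mu_\beta$, the defect measure. Let $\mathcal D=C_c^\infty((0,\infty)\times\overline\Omega\times\mathbb R^3)$.

**Proposition 3.2.** *Let $f$ be as in Definition 3.1, and let $\beta\in\mathcal B$ or $\beta(r)=r\wedge K$. Then there is a unique $\operatorname{tr}_\beta f\in L^\infty(\Gamma)$ with*

$$\lim_{\delta\downarrow0}\frac1\delta\int_{\{d<\delta\}}\beta(f)\,\varphi=\int_\Gamma\varphi\operatorname{tr}_\beta f\qquad\text{for all }\varphi\in\mathcal D.\tag{3.2}$$

*For $\beta\in\mathcal B$ and $\varphi\in\mathcal D$ we have the Gauss–Green formula*

$$\int_\Gamma\varphi\operatorname{tr}_\beta f\;v\cdot\nu-\int\beta(f)\,T\varphi=\int_0^\infty\!\!\int_\Omega\sum_{i=1}^3R_i(f,\varphi)\,dx\,dt+\int\varphi\,d\mu_\beta,\tag{3.3}$$

*in which all terms are finite.*

We write $\operatorname{tr}_Kf$ if $\beta(r)=r\wedge K$, and we define the *trace* of $f$ by

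$$\operatorname{tr}f=\lim_{K\to\infty}\operatorname{tr}_Kf\in[0,\infty].$$

The limit is monotone. The trace depends only on the values of $f$ in an arbitrarily thin layer along the wall. If $f$ is continuous up to $\Gamma^+\cup\Gamma^-$, it is the usual restriction. Traces of this kind, obtained as functionals from mean values over boundary layers, are known for divergence-measure fields (cf. Chen–Frid [9], Schönherr–Schuricht [20, Sections 3.1 and 4.1]).

### 3.2 Collisions at large values of the density

The following estimate is the main tool of the paper.

**Proposition 3.3.** *Let $0<\kappa\le1$ and let $\beta\in\mathcal B$ satisfy*

$$\dot\beta\le1,\qquad r|\ddot\beta(r)|\le\tfrac\kappa2e^{-1/\kappa}\quad\text{for all }r\geq0.\tag{3.4}$$

*Let $\psi\in C_c^\infty(\mathbb R^3)$ with $0\le\psi\le1$. Then, for all $n$ and all $f>0$ with $W(f)<\infty$,*

$$\Big|\int Q_n(f)\,\dot\beta(f)\,\psi\,dv\Big|\le4\kappa D_n(f)+C\,W(f).\tag{3.5}$$

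*The constant $C$ depends on $\kappa$, on $\sup\beta$, and on $\psi$ as in Lemma 2.1, but not on $n$ or $f$.*

The splitting according to the size of $F'/F$ in the proof goes back to Arkeryd [4] and DiPerna–Lions [12]. The estimate plays the role of the condition on large level sets in the theory of renormalized solutions of parabolic equations (cf. Blanchard–Murat [7]).

We apply it to the following functions. Fix a smooth nonincreasing $\omega$ with $\omega=1$ on $(-\infty,1]$ and $\omega=0$ on $[2,\infty)$. Define $\beta_N\in\mathcal B$ by $\dot\beta_N(r)=\omega(N^{-1}\log r)$. Then

$$r\wedge e^N\le\beta_N(r)\le r\wedge e^{2N}.\tag{3.6}$$

Since $r|\ddot\beta_N|\le C/N$, condition (3.4) holds for large $N$ with $\kappa=\kappa_N:=2/\log N$.

### 3.3 Limits of boundary values

We use a form of Mischler's renormalized convergence [18]. A sequence of measurable functions $u_n\ge0$ on $\Gamma_\tau$ or $\Sigma_\tau$ is *r-convergent* if $\beta(u_n)$ converges weakly* in $L^\infty$ for every $\beta\in C([0,\infty])$. Its *r-limit* is

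$$u=\lim_{K\to\infty}\ \operatorname*{w^*-lim}_{n\to\infty}\,(u_n\wedge K).$$

Every sequence has an r-convergent subsequence. Among r-convergent sequences the r-limit has three elementary properties.

- It is additive, since $(u+w)\wedge K\le u\wedge K+w\wedge K\le(u+w)\wedge2K$.
- It commutes with multiplication by a finite measurable $c\ge0$, since $c\,(u\wedge\frac Km)\le(cu)\wedge K\le c\,(u\wedge mK)$ on $\{\frac1m\le c\le m\}$.
- It is not changed by perturbations that tend to zero locally in measure.

Let $\Psi(r,y)=r\log(r/y)-r+y\ge0$, extended to $[0,\infty)^2$ as a convex lower semicontinuous function. The relative entropy and the Darrozès–Guiraud information [10] are

$$H(f)=\int_{\mathcal O}\Psi(f,M)\,dx\,dv,\qquad\mathcal E(g)=\int_{v\cdot\nu>0}\Psi(g,M\,Jg)\;v\cdot\nu\,dv .$$

Notice that $\mathcal E(cg)=c\,\mathcal E(g)$ for $c\ge0$ independent of $v$. The next result is essentially due to Mischler [18]. We give a short direct proof.

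**Proposition 3.4.** *Let $g_n\ge0$ on $\Gamma_\tau^+$ satisfy $\int_{\Sigma_\tau}(Jg_n+\mathcal E(g_n))\le C$. If $g_n$ and $Jg_n$ have the r-limits $g$ and $Y$, then*

$$Y=Jg\in L^1(\Sigma_\tau),\qquad\int_{\Sigma_\tau}\mathcal E(g)\le\liminf\int_{\Sigma_\tau}\mathcal E(g_n).$$

### 3.4 Proofs

*Proof of Proposition 3.2.* Let $\beta\in\mathcal B$, $0\le\varphi\in\mathcal D$, and $\chi=\big(\delta^{-1}(d-\delta')^+\big)\wedge1$ with small $\delta,\delta'>0$. By mollification of $\chi$ we may use $\chi\varphi$ as a test function. This gives

$$\frac1\delta\int_{\{\delta'<d<\delta'+\delta\}}\beta(f)\varphi\,v\cdot\nu-\int\chi\beta(f)T\varphi=\iint\chi\sum_iR_i(f,\varphi)+\int\chi\varphi\,d\mu_\beta .$$

The left-hand side is bounded uniformly in $\delta$ and $\delta'$. By (2.6), so are the terms with $R_1$ and $R_2$. The two other terms are nonnegative, and by monotone convergence they remain finite for $\chi=1$. Letting $\delta'\to0$ and then $\delta\to0$, we see that $\frac1\delta\int_{\{d<\delta\}}\beta(f)\varphi\,v\cdot\nu$ has a limit.

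Every weak* cluster point of the measures $\frac1\delta1_{\{d<\delta\}}\beta(f)$ lives on $\Gamma$ and has a density with values in $[0,\sup\beta]$. The limit just found determines its product with $v\cdot\nu$, and $v\cdot\nu\ne0$ a.e. Hence the cluster point is unique, and (3.2), (3.3) follow. Finally, $r\wedge K$ is a uniform limit of functions in $\mathcal B$. ∎

*Proof of Proposition 3.3.* Let $\varepsilon=\frac\kappa2e^{-1/\kappa}$, $h=\dot\beta(f)$, and $\Delta=h'\psi'-h\psi$. Then $|\Delta|\le1$, and the integral to be estimated is

$$I=\frac12\iiint B_n(F-F')\,\Delta .$$

It is finite since $B_n$ is bounded.

Put $q=(F'-F)\log(F'/F)$. If $|\log(F'/F)|\ge1/\kappa$, then $|F'-F|\le\kappa q$. Otherwise

$$(F'-F)^2\le q\max(F,F')\le e^{1/\kappa}q\min(F,F').$$

In both cases

$$|F'-F|\,|\Delta|\le\kappa q+\frac1{8\varepsilon}\min(F,F')\,\Delta^2 .$$

The last term is invariant under the collision symmetry. Therefore

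$$|I|\le2\kappa D_n(f)+\frac1{8\varepsilon}\iiint_{\{f\le f'\}}B_nf_*\,f\Delta^2.\tag{3.7}$$

For $0<r\le r'$ consider $u(y)=\dot\beta(y)-\dot\beta(r')\ge0$ on $[r,r']$. We have $\int_r^{r'}u=G(r,r')$, and (3.4) gives

$$r\,u(r)^2=2r\int_r^{r'}u\,|\ddot\beta|\le2\varepsilon\,G(r,r').$$

Moreover $fh^2\le f\dot\beta(f)\le\sup\beta$. Since $\Delta=\psi'(h'-h)+h(\psi'-\psi)$, it follows that

$$f\Delta^2\le4\varepsilon\,G(f,f')\,\psi'+2(\psi'-\psi)^2\sup\beta\qquad\text{on }\{f\le f'\}.$$

We insert this into (3.7) and use (2.5) to get

$$|I|\le2\kappa D_n(f)+\tfrac12R_3^n(f,\psi)+CW(f).$$

By (2.4) and (2.6) we have $R_3^n(f,\psi)\le|I|+CW(f)$. This proves (3.5). ∎

*Proof of Proposition 3.4.* Put $U_n=g_n/M$ and $Y_n=Jg_n$, and let $dm=M\,v\cdot\nu\,dv$. This is a probability measure on $\{v\cdot\nu>0\}$, and

$$Y_n=\int U_n\,dm,\qquad\mathcal E(g_n)=\int\Psi(U_n,Y_n)\,dm.$$

We pass to a subsequence that realizes the lower limit and along which $U_n$ is r-convergent. Its r-limit is $g/M$.

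Let $\rho>e$. Where $U_n\le\rho Y_n$ we have $U_n\min(1,K/Y_n)\le U_n\wedge\rho K$. Where $U_n>\rho Y_n$ we have $(\log\rho-1)U_n\le\Psi(U_n,Y_n)$. Consequently

$$\int U_n\wedge K\,dm\ \le\ Y_n\wedge K\ \le\ \int U_n\wedge\rho K\,dm+\frac{\mathcal E(g_n)}{\log\rho-1}.\tag{3.8}$$

We integrate over any measurable subset of $\Sigma_\tau$ and let $n$, $K$, $\rho$ tend to infinity in this order. This gives $Y=Jg$, and clearly $\int Y\le C$.

Finally $\Psi(r\wedge K,y\wedge K)\le\Psi(r,y)$. The inequality for $\mathcal E$ thus follows from weak lower semicontinuity as $n\to\infty$ and Fatou's lemma as $K\to\infty$. ∎

## 4 Existence theorem

### 4.1 Solutions with Maxwell reflection

**Theorem 4.1.** *Assume case* (B) *or case* (L). *Let $\Omega\subset\mathbb R^3$ be open and bounded with $C^2$ boundary, let $\alpha:\partial\Omega\to[0,1]$ and $\Theta:\partial\Omega\to[\Theta_0,\Theta_1]\subset(0,\infty)$ be measurable, and let $f_0\ge0$ satisfy* (1.3). *Then there is a renormalized solution with defect measure $f$ such that $f(0)=f_0$ and the following holds for $g=\operatorname{tr}f$.*

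(1) *For all $\tau>0$ we have $\int_{\Gamma_\tau}g\,\big((v\cdot\nu)^2+\alpha|v\cdot\nu|\big)<\infty$, and*

$$g(t,x,v)=(1-\alpha)\,g(t,x,\bar v)+M_\Theta(v)\,J(\alpha g)(t,x)\qquad\text{a.e. on }\Gamma^-.\tag{4.1}$$

(2) *For all $\phi\in C^1(\overline\Omega)$ and $t\geq0$,*

$$\int_{\mathcal O}\big(f(t)-f_0\big)\phi=\int_0^t\!\!\int_{\mathcal O}f\,v\cdot\nabla\phi.$$

(3) *The quantity*

$$H(f(t))+\int_0^t\!\!\int_\Omega D(f)+\int_{\Sigma_t}\mathcal E(\alpha g)$$

*is locally bounded in $t$. If $\Theta\equiv\Theta_1$, it is at most $H(f_0)$ for all $t\ge0$.*

The trace in (4.1) is a weak one, since (3.2) allows $f$ to oscillate near the wall. We call the trace *strong* on a part of $\Gamma$ if $\operatorname{tr}_Kf=(\operatorname{tr}f)\wedge K$ there for all $K>0$. We do not know whether this always holds. The question, however, only concerns the outgoing particles.

**Corollary 4.2.** *If the trace of the solution constructed below is strong on $\Gamma^+$, then it is strong on $\Gamma^-$.*

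Both proofs are completed in Section 4.4.

### 4.2 Approximate solutions

For $n\ge2$ we consider on the time interval $(0,n)$ the problem

$$\begin{aligned}Tf_n&=a_nQ_n(f_n),\qquad f_n(0)=f_0\wedge n+\tfrac1nM,\\ f_n&=(1-\alpha_n)f_n(\bar v)+\alpha_nI_nM_\Theta\quad\text{on }\Gamma_n^-,\end{aligned}\tag{4.2}$$

where

$$a_n=\Big(1+\frac1n\int f_n\langle v\rangle^2dv\Big)^{-1},\qquad\alpha_n=\max\big(\alpha,\tfrac1n\big),\qquad I_n=\tfrac1n+\big(1-\tfrac1n\big)(Jf_n\wedge\ell_n).$$

Solutions are absolutely continuous along almost every characteristic, and boundary values are taken along characteristics.

We use the standard linear theory (cf. Beals–Protopopescu [6]). Integrable data $Tu$, $u(0)$ and $u\,|v\cdot\nu|$ on $\Gamma^-_n$ determine a unique such $u\in C([0,n],L^1(\mathcal O))$, and

$$\int_{\mathcal O}u(t)-\int_{\mathcal O}u(0)+\int_{\Gamma_t}u\,v\cdot\nu=\int_0^t\!\!\int_{\mathcal O}Tu.\tag{4.3}$$

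**Proposition 4.3.** *There are numbers $\ell_n\ge1$ and positive solutions $f_n$ of* (4.2) *such that, for $t\le\tau\le n$,*

$$H(f_n(t))+\int_0^t\!\!\int_\Omega a_nD_n(f_n)+\int_{\Sigma_t}\mathcal E(\alpha_nf_n)\le H(f_n(0))+k\int_{\Sigma_t}\alpha_nI_n\le C_\tau,\tag{4.4}$$

$$\int_{\mathcal O}f_n(t)\big(\langle v\rangle^2+|\log f_n(t)|\big)+\int_{\Gamma_\tau}f_n(v\cdot\nu)^2+\int_{\Sigma_\tau}\alpha_n\big(I_n+n|Jf_n-I_n|\big)\le C_\tau.\tag{4.5}$$

*The constants $k$ and $C_\tau$ are independent of $n$, and $k=0$ if $\Theta\equiv\Theta_1$.*

*Proof.* (a) Fix $n$ and $\ell\in[1,\infty]$, and let $N(f)=a_nQ_n(f)+c_nf$, with $a_n$ computed from $f$. For large $c_n$ and $f\ge0$ we have

$$0\le N(f)\le C_n\operatorname*{ess\,sup}_vf.$$

The upper bound uses (2.3) with the roles of $v$ and $v_*$ exchanged. Since $Q_n$ is a bounded quadratic map on $L^1(\langle v\rangle^2dv)$, the map $N$ is globally Lipschitz on the positive cone of this space.

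Given $f\ge0$ in the interior and $g\ge0$ on $\Gamma_n^+$, we solve $(T+c_n)\tilde f=N(f)$ with initial value $f_n(0)$ and with the incoming values that (4.2) assigns to $g$. Let $\tilde g$ be the outgoing values of $\tilde f$.

We use $L^1$ norms with the weight $e^{-\Lambda t}(A+|v|^2)$, multiplied by $|v\cdot\nu|$ on the boundary. We have $J(|v|^2M_\Theta)=4\Theta$, and we choose $A$ with $(1-\frac1n)(A+4\Theta_1)\le(1-\frac1{2n})A$. The boundary map then has Lipschitz constant at most $1-\frac1{2n^2}$. Formula (4.3) gives, for two pairs,

$$\Lambda\|\tilde f_1-\tilde f_2\|+\|\tilde g_1-\tilde g_2\|\le C_n'\|f_1-f_2\|+\big(1-\tfrac1{2n^2}\big)\|g_1-g_2\|.$$

For $\Lambda=2C_n'$ we thus have a contraction, uniformly in $\ell$. Its fixed point solves (4.2).

As $\ell\to\infty$, the fixed points converge to the one for $\ell=\infty$. In particular their outgoing fluxes converge in $L^1(\Sigma_n)$. Hence we can choose $\ell_n<\infty$ with

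$$\int_{\Sigma_n}(Jf_n-\ell_n)^+\le\frac1n.\tag{4.6}$$

The closed set $\{f,g\le Ke^{C_nt}\}$ is invariant if $K$ exceeds $\ell_n\sup M_\Theta$ and $\sup f_n(0)$. So $f_n$ is bounded. Also $Tf_n\ge-c_nf_n$, and the initial and incoming values dominate a positive multiple of $M_{\Theta_0}$. Thus $|\log f_n|\le C_n''\langle v\rangle^2$, also on $\Gamma_n$. This justifies the following computations.

(b) We apply (4.3) to $\Psi(f_n,M)$. The right-hand side equals $-\iint a_nD_n(f_n)$. To treat the boundary term we note that

$$J\big(\Psi(u,M)\big)=\mathcal E(u)+\Psi(Ju,1).$$

By (4.2) and convexity this yields

$$\int\Psi(f_n,M)\,v\cdot\nu\,dv\ge\alpha_n\big(\mathcal E(f_n)+\Psi(Jf_n,1)-I_n\mathcal E(M_\Theta)-\Psi(I_n,1)\big).$$

Since $I_n$ lies between $1$ and $Jf_n$, we have $\Psi(I_n,1)\le\Psi(Jf_n,1)$. We obtain the first inequality in (4.4) with $k=\sup\mathcal E(M_\Theta)$.

(c) As in [5], [18] we apply (4.3) to $f_n\,v\cdot\nu$. We use Young's inequality $ry\le\Psi(r,M)+Me^y$ with $y=|v|/\varepsilon$ and with $y=|v|^2/4\Theta_1$. For every $\varepsilon>0$ this gives

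$$c\int_{\Sigma_t}\alpha_nI_n\le\int_{\Gamma_t}f_n(v\cdot\nu)^2\le\varepsilon H(f_n(t))+C_\varepsilon+C\int_0^t\big(1+H(f_n)\big).$$

The first inequality holds since $f_n\ge\alpha_nI_nM_\Theta$ on $\Gamma_n^-$. Moreover $H(f_n(0))\to H(f_0)$. We take $\varepsilon$ small, insert the estimate into the inequality from (b), and use Gronwall's lemma. This proves (4.4) and bounds the two boundary integrals just displayed.

The bound on $H$ controls the first integral in (4.5), by Young's inequality and $r(\log r)^-\le r|v|^2+Ce^{-|v|^2/2}$. The remaining term is controlled by (4.6) and

$$|Jf_n-I_n|\le(Jf_n-\ell_n)^++\tfrac1n(2I_n+1).\qquad∎$$

### 4.3 The limit in the interior

The compactness argument follows the scheme of [2].

**Proposition 4.4.** *There is a renormalized solution with defect measure $f$ with $f(0)=f_0$ such that, along a subsequence, $f_n(t)\rightharpoonup f(t)$ in $L^1(\mathcal O)$ for all $t$, and*

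$$f_n\to f\quad\text{a.e. and in }L^1\big((0,\tau)\times\mathcal O,\langle v\rangle^q\big)\quad\text{for all }\tau>0,\ q<2.\tag{4.7}$$

*Moreover $\int_0^t\int_\Omega D(f)\le\liminf\int_0^t\int_\Omega a_nD_n(f_n)$.*

*Proof.* (a) Let $U=(0,\tau)\times\Omega$, $\beta(r)=r/(1+r)$ and $u_n=\beta(f_n)$. For this $\beta$ we have $G(r,r')\ge(\beta(r)-\beta(r'))^2$. Applying (4.3) to $u_n\psi$ and using (2.4), (2.6), (4.5), we get

$$\int_Ua_nR_3^n(f_n,\psi)\le C\qquad\text{for }0\le\psi\in C_c^\infty(\mathbb R^3).\tag{4.8}$$

Since $H^4(\mathbb R^3)\subset C^2$, estimates (2.6) and (4.8) allow us to apply velocity averaging. Along a subsequence, $u_n$ converges weakly* to some $u$, and $\int u_n\psi\,dv\to\int u\psi\,dv$ in $L^2(U)$ for all $\psi\in C_c^\infty(\mathbb R^3)$.

(b) Let $\chi,\omega\in C_c^\infty(\mathbb R^3,[0,1])$ have disjoint supports, and put $y_n=\chi u_n$ and $w_n=\omega u_n\le f_n$. We have

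$$(y_n'-y_n)^2\le2\chi'^2G(f_n,f_n')+2(\chi'-\chi)^2.$$

Wherever $w_{n*}(y_n'-y_n)\ne0$, the relative speed $|z|$ lies in a compact subset of $(0,\infty)$, so that $\Phi_n\ge c>0$. Hence (4.8) and (2.5) give

$$\int_Ua_n\iiint b_n\,w_{n*}(y_n'-y_n)^2\le C.$$

For $\varepsilon>0$ let

$$E=\Big\{(t,x)\in U:\int\omega u\,dv>2\varepsilon\Big\},\qquad E_n=E\cap\Big\{\int w_n\,dv\geq\varepsilon,\ a_n\ge\tfrac12\Big\}.$$

Since $a_n\to1$ in $L^1(U)$, we have $|E\setminus E_n|\to0$. On $E_n$,

$$\hat w_n(0)-|\hat w_n(\xi)|=\min_{\phi\in\mathbb R}\int w_n\big(1-\cos(v\cdot\xi+\phi)\big)dv\ge c\,(|\xi|^2\wedge1).$$

Indeed, $w_n\le1$, and the part of $\operatorname{supp}\omega$ where $v\cdot\xi+\phi$ is within $\eta(|\xi|\wedge1)$ of $2\pi\mathbb Z$ has measure $O(\eta)$. Since $|\xi^-|=|\xi|\sin\vartheta$, inequality (2.7) yields

$$\int_{E_n}\int|\hat y_n(\xi)|^2Z_n(|\xi|)\,d\xi\le C.$$

By (2.1), $\limsup_n\int_E\int_{|\xi|>r}|\hat y_n|^2$ tends to zero as $r\to\infty$. The frequencies $|\xi|\le r$ converge strongly by (a) and dominated convergence. Thus $\chi u_n\to\chi u$ in $L^2(E\times\mathbb R^3)$.

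Countably many choices of $\chi,\omega,\varepsilon$ cover almost all points $(t,x,v)$ with $u(t,x,\cdot)\neq0$. Where $u(t,x,\cdot)=0$, the weak convergence is locally strong since $u_n\ge0$. So a subsequence of $u_n$, and hence of $f_n$, converges a.e. Now (4.7) follows from (4.5), Vitali's theorem and a diagonal argument in $\tau$.

(c) Let $\varphi\in C_c^\infty(\mathcal O,[0,1])$. By Proposition 3.3, (4.4) and (4.5),

$$\Big|\int_{\mathcal O}\big(\beta_N(f_n(t))-\beta_N(f_n(t'))\big)\varphi\Big|\le4\kappa_NC_\tau+C_{N,\varphi,\tau}|t-t'|\qquad(t,t'\le\tau).$$

By (3.6) and (4.5) we also have $\|f_n(t)-\beta_N(f_n(t))\|_{L^1}\le C_\tau/N$. Hence the functions $t\mapsto\int f_n(t)\varphi$ are equicontinuous. The theorems of Dunford–Pettis and Arzelà–Ascoli give $f_n(t)\rightharpoonup f(t)$ for all $t$, with $f$ weakly continuous and $f(0)=f_0$.

The total mass of $f_n$ changes by $\int_{\Sigma_t}\alpha_n(I_n-Jf_n)$, which tends to zero. So the mass of $f$ is constant. The bounds on energy and entropy pass to $f$ by lower semicontinuity.

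(d) Along a further subsequence we have, for a.e. $(t,x)$, that $a_n\to1$ and that $f_n(t,x,\cdot)$ satisfies the hypothesis of Proposition 2.2. We pass to the limit in

$$-\int\beta(f_n)T\varphi=\iint a_n\sum_iR_i^n(f_n,\varphi)$$

for $\beta$ and $\varphi$ as in Definition 3.1. The terms with $i=1,2$ converge, since they are dominated by $CW(f_n)$, which converges in $L^1(U)$. Fatou's lemma applies to the term with $i=3$ and to $a_nD_n(f_n)$. This gives (3.1) and the last claim. ∎

### 4.4 The limit at the wall

We pass to a subsequence along which the boundary values of $f_n$, and the finitely many related sequences used below, are r-convergent on each bounded time interval. Let $\bar\beta$ be the weak* limit of $\beta(f_n)$ on $\Gamma$, and let $g$ be the r-limit of $f_n$ on $\Gamma$. By (4.5) we have $\int_{\Gamma_\tau}g\,(v\cdot\nu)^2\le C_\tau$, so $g$ is finite a.e.

The first example in the introduction suggests that $\bar\beta$ may differ from $\operatorname{tr}_\beta f$. The next result shows that the difference has a sign and disappears along the sequence $\beta_N$.

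**Proposition 4.5.** *For $\beta\in\mathcal B$ we have $(\bar\beta-\operatorname{tr}_\beta f)\,v\cdot\nu\ge0$ a.e. on $\Gamma$. For large $N$,*

$$\int_{\Gamma_\tau}\big|\bar\beta_N-\operatorname{tr}_{\beta_N}f\big|\,|v\cdot\nu|\le\frac{8\,C_\tau}{\log N}.\tag{4.9}$$

*In particular $g=\operatorname{tr}f$ a.e. on $\Gamma$.*

*Proof.* Let $\varphi\in\mathcal D$ take values in $[0,1]$ and vanish for $t\ge\tau$. Let $\chi_\delta=(1-d/\delta)^+$. Formula (4.3) for $\beta(f_n)\varphi\chi_\delta$ reads

$$\int_\Gamma\beta(f_n)\varphi\,v\cdot\nu-\frac1\delta\int_{\{d<\delta\}}\beta(f_n)\varphi\,v\cdot\nu=\int\chi_\delta\,\beta(f_n)T\varphi+\int\chi_\delta\,a_nQ_n(f_n)\dot\beta(f_n)\varphi .$$

The first term on the right is $O(\delta)$. By (4.7) and (3.2) we conclude that

$$\int_\Gamma(\bar\beta-\operatorname{tr}_\beta f)\,\varphi\,v\cdot\nu=\lim_{\delta\downarrow0}\lim_{n\to\infty}\int\chi_\delta\,a_nQ_n(f_n)\dot\beta(f_n)\varphi.\tag{4.10}$$

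From (4.7) we also get

$$\lim_{\delta\downarrow0}\lim_{n\to\infty}\int_0^\tau\!\!\int_\Omega\chi_\delta W(f_n)=0.\tag{4.11}$$

Hence, by (2.4) and (2.6), only the nonnegative term $R_3^n$ contributes to the right-hand side of (4.10). This proves the sign.

For $\beta=\beta_N$ we apply Proposition 3.3 at each $(t,x)$ with $\psi=\varphi(t,x,\cdot)$. By (4.4) and (4.11), the right-hand side of (4.10) is at most $4\kappa_NC_\tau$. This bound does not depend on $\varphi$, and (4.9) follows.

By (3.6) we have $\bar\beta_N\to g$ and $\operatorname{tr}_{\beta_N}f\to\operatorname{tr}f$ a.e. Fatou's lemma in (4.9) now gives $g=\operatorname{tr}f$. ∎

*Proof of Theorem 4.1.* We take $f$ from Proposition 4.4. By Proposition 4.5 its trace is the r-limit $g$.

By (4.5), $(\alpha_n-\alpha)f_n\to0$ locally in measure on $\Gamma$. So $\alpha_nf_n$ and $(1-\alpha_n)f_n$ have the r-limits $\alpha g$ and $(1-\alpha)g$. By (4.4) and (4.5), Proposition 3.4 applies to $g_n=\alpha_nf_n$. Thus $\alpha_nJf_n$ has the r-limit $J(\alpha g)\in L^1(\Sigma_\tau)$. The same is true for $\alpha_nI_n$, by (4.5). Taking r-limits in the boundary condition of (4.2) gives (4.1). The integrability of $\alpha g\,|v\cdot\nu|$ on $\Gamma^-_\tau$ follows from that on $\Gamma_\tau^+$ and (4.1). This proves (1).

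For (2) we apply (4.3) to $f_n\phi$. The boundary term is $\int_{\Sigma_t}\alpha_n(Jf_n-I_n)\phi$, which tends to zero. The other terms converge by Proposition 4.4.

Statement (3) follows from (4.4), the weak lower semicontinuity of $H$, and Propositions 3.4 and 4.4. ∎

*Proof of Corollary 4.2.* Let $g_K$ be the weak* limit of $f_n\wedge K$ on $\Gamma$. Both $g_K$ and $\operatorname{tr}_Kf$ are at most $g\wedge K$. By uniform approximation, the sign in Proposition 4.5 gives

$$g_K\ge\operatorname{tr}_Kf\quad\text{on }\Gamma^+,\qquad g_K\le\operatorname{tr}_Kf\quad\text{on }\Gamma^-.$$

If the trace is strong on $\Gamma^+$, then $g_K=g\wedge K$ there for all $K$. Hence the nonnegative functions $K-f_n\wedge K$ tend weakly to zero on $\Gamma^+\cap\{g\ge K\}$, and so do $f_n\wedge2K-f_n\wedge K$ on $\Gamma^+\cap\{g\le K\}$. This implies $f_n\to g$ locally in measure on $\Gamma^+$.

Let $Y_n=\alpha_nJf_n$ and $Y=J(\alpha g)$. The first inequality in (3.8) now shows that $(Y-Y_n)^+\to0$ in measure. Since the weak* limit of $Y_n\wedge K$ is at most $Y\wedge K$, it follows that $Y_n\to Y$ in measure. By (4.2) and (4.5), $f_n\to g$ locally in measure on $\Gamma^-$. Therefore $\operatorname{tr}_Kf\ge g_K=g\wedge K$ on $\Gamma^-$. ∎

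## References

[1] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg. Entropy dissipation and long-range interactions. *Arch. Ration. Mech. Anal.* 152 (2000), 327–355.

[2] R. Alexandre, C. Villani. On the Boltzmann equation for long-range interactions. *Comm. Pure Appl. Math.* 55 (2002), 30–70.

[3] R. Alexandre, C. Villani. On the Landau approximation in plasma physics. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 21 (2004), 61–95.

[4] L. Arkeryd. Loeb solutions of the Boltzmann equation. *Arch. Ration. Mech. Anal.* 86 (1984), 85–97.

[5] L. Arkeryd, N. Maslova. On diffuse reflection at the boundary for the Boltzmann equation and related equations. *J. Stat. Phys.* 77 (1994), 1051–1077.

[6] R. Beals, V. Protopopescu. Abstract time-dependent transport equations. *J. Math. Anal. Appl.* 121 (1987), 370–405.

[7] D. Blanchard, F. Murat. Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness. *Proc. Roy. Soc. Edinburgh Sect. A* 127 (1997), 1137–1152.

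[8] K. Carrapatoso, S. Mischler. The Landau equation in a domain. arXiv:2407.09031.

[9] G.-Q. Chen, H. Frid. Divergence-measure fields and hyperbolic conservation laws. *Arch. Ration. Mech. Anal.* 147 (1999), 89–118.

[10] J.-S. Darrozès, J.-P. Guiraud. Généralisation formelle du théorème H en présence de parois. *C. R. Acad. Sci. Paris Sér. A* 262 (1966), 1368–1371.

[11] D. Deng. The non-cutoff Boltzmann equation in bounded domains. arXiv:2308.00494.

[12] R. J. DiPerna, P.-L. Lions. On the Cauchy problem for Boltzmann equations: global existence and weak stability. *Ann. of Math.* 130 (1989), 321–366.

[13] R. J. DiPerna, P.-L. Lions, Y. Meyer. $L^p$ regularity of velocity averages. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 8 (1991), 271–287.

[14] Y. Guo, H. J. Hwang, J. W. Jang, Z. Ouyang. The Landau equation with the specular reflection boundary condition. arXiv:1905.00173.

[15] K. Hamdache. Initial-boundary value problems for the Boltzmann equation: global existence of weak solutions. *Arch. Ration. Mech. Anal.* 119 (1992), 309–353.

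[16] N. Jiang, X. Zhang. Global existence of renormalized solutions to Boltzmann equations with incoming boundary condition and non-cutoff kernel. arXiv:1701.04146.

[17] Y.-L. Luo, J.-X. Nie. Global renormalized solutions for hard potential non-cutoff Boltzmann equation without defect measure. arXiv:2602.12511.

[18] S. Mischler. Kinetic equations with Maxwell boundary conditions. *Ann. Sci. Éc. Norm. Supér.* 43 (2010), 719–760.

[19] Z. Ouyang, L. Silvestre. Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain. arXiv:2305.02392.

[20] M. Schönherr, F. Schuricht. A theory of traces and the divergence theorem. arXiv:2206.07941.

[21] C. Villani. On the Cauchy problem for Landau equation: sequential stability, global existence. *Adv. Differential Equations* 1 (1996), 793–816.
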